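\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Nb{\overline N}
\def\E{\mathcal E}
\def\G{\mathcal G}
\def\qed{\hfill$\Box$\vspace{.1in}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title{Meromorphic functions and linear differential polynomials with few zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F=f^{(k)}+a_{k-1}f^{(k-1)}+\ldots+a_0f$, where $k\geq3$ and the $a_j$ are arbitrary meromorphic functions. It is shown that the growth of $f'/f$ is controlled by that of the $a_j$ and by the distinct zeros of $f$ and $F$, except for three explicit families, all of which occur. The corresponding estimate for $F=f''$ is proved with no exceptions.
\end{abstract}

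\section{Introduction}

Let $f,a_0,\ldots,a_{k-1}$ be meromorphic on $\Omega=\{z: r_1\leq|z|<\infty\}$, for example in the whole plane, and put
\begin{equation}\label{L}
F=L[f],\quad L=D^k+a_{k-1}D^{k-1}+\ldots+a_0,\quad D=\frac d{dz}.
\end{equation}
This paper asks when $f$ and $F$ can both have few zeros. The notation is that of Nevanlinna theory \cite{Hay2}, whose basic theorems hold on $\Omega$ with an extra error $O(\log r)$ \cite{Bie}. The abbreviation n.e.\ means ``as $r\to\infty$ outside a set of finite measure'', and $S(r,\phi)$ is any term which is $o(T(r,\phi))$ n.e. A function is \textit{rational at infinity} if it has at most a pole there.

The question originates in Hayman's conjecture \cite{Hay1} that $e^{az+b}$ and $(az+b)^{-n}$ are the only meromorphic functions in the plane for which $f$ and $f^{(k)}$ are zero-free for some $k\geq2$. This was proved by Frank \cite{Fra} for $k\geq3$ and by Langley \cite{La93} for $k=2$. For general operators of order $k\geq3$, Steinmetz \cite{Stei} dealt with constant coefficients. Polynomial coefficients, the subject of \cite[Problem 1.42]{HL}, were handled by Frank and Hellerstein \cite{FH} and Br\"uggemann \cite{Bru}. For coefficients rational at infinity the case $k=2$ is in \cite{La93,La94}, and the case $k\geq3$ is the following theorem of Langley, given here in abridged form.

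\begin{thm}[\cite{La}]\label{old}
Let $k\geq3$ and let the $a_j$ be rational at infinity, with $a_{k-1}(\infty)=0$. Suppose that $f$ and $F$ have no zeros in $\Omega$ and that $f'/f$ is not rational at infinity. Then $f'/f$ is one of
\begin{equation}\label{oldrep}
-\frac{a_{k-1}}k-\frac{k-1}2\frac{H''}{H'}+H',\quad
-\frac{a_{k-1}}k-\frac{k-1}2\frac{H''}{H'}-m\frac{H'}H,\quad
\frac{y_1'}{y_1}+\frac{Q(\Theta)\Theta'}{1-e^{-\Theta}}.
\end{equation}
Here $m\in\N$, $Q$ is a polynomial, $L[y_1]=0$, and $H''/H'$, $(\Theta')^2$ and $Q(\Theta)$ are rational at infinity.
\end{thm}

The proof in \cite{La} rests on asymptotic integration at infinity, and so needs both the restriction on the coefficients and the absence of zeros. Both will be removed. Set
$$
\psi(r)=\Nb(r,1/f)+\Nb(r,1/F)+\sum_{j=0}^{k-1}T(r,a_j)+\log^+T(r,f'/f)+\log r,
$$
and let $\Lambda$ consist of all functions $a$ meromorphic on $\Omega$ with $T(r,a)=O(\psi(r))$ n.e. Write $(b)_k=b(b-1)\ldots(b-k+1)$.

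\begin{thm}\label{main}
Let $k\geq3$, let $f$ and the $a_j$ be meromorphic on $\Omega$, and let $F\not\equiv0$. Then either
\begin{equation}\label{bound}
T(r,f'/f)=O(\psi(r))\quad\hbox{n.e.},
\end{equation}
or at least one of the following holds, with $\alpha,b\in\Lambda$ and $(b)_k\not\equiv0$.\\
(i) There exists $H$ with $H''/H'\in\Lambda$ such that
$$\frac{f'}f=\alpha+H',\quad \frac Ff=(H')^k.$$
(ii) There exists $H$ with $H''/H'\in\Lambda$ such that
$$\frac{f'}f=\alpha+b\,\frac{H'}H,\quad \frac Ff=(b)_k\left(\frac{H'}H\right)^k.$$
(iii) There exist $p\in\{1,\ldots,k-1\}$ and $\Theta$ with $(\Theta')^2\in\Lambda$ such that
$$\frac{f'}f=\alpha+\frac{b\,\Theta'}2\coth\frac\Theta2,\quad
\frac Ff=\frac{(b)_k(\Theta')^ke^{p\Theta}}{(e^\Theta-1)^k}.$$
Moreover, $\Theta'\in\Lambda$ unless $k=2p$.
\end{thm}

The functions $H$ and $\Theta$ are non-constant and defined locally; they may be multiple-valued on $\Omega$. The next theorem shows that the list cannot be shortened, and determines the operators as well as the functions. Denote by $\Lambda_0$ the field of meromorphic functions $a$ on $\Omega$ with $T(r,a)=S(r,f'/f)$.

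\begin{thm}\label{iff}
Let $k\geq3$ and let $f$ be meromorphic on $\Omega$, with $f'/f$ not rational at infinity and $\Nb(r,1/f)=S(r,f'/f)$. Then the following are equivalent.\\
(a) Some operator (\ref{L}) with coefficients in $\Lambda_0$ has $F\not\equiv0$ and $\Nb(r,1/F)=S(r,f'/f)$.\\
(b) The function $f'/f$ has a representation as in (i), (ii) or (iii), with $\Lambda_0$ in place of $\Lambda$.

For each such representation, and each permitted $p$, exactly one $L$ with coefficients in $\Lambda_0$ satisfies the accompanying formula for $F/f$, and these are precisely the operators in (a). If (a) holds, then it also holds with $k$ replaced by $2$.
\end{thm}

Frank's method gives much less when $k=2$. For $F=f^{(k)}$ with $k\geq3$, an estimate of the type (\ref{bound}) goes back to \cite{FHP}. For $F=f''$, Langley \cite{La95} showed that $N(r,1/ff'')=o(T(r,f'/f))$ forces $f$ to be $e^{az+b}$ or $(az+b)^{-n}$, provided that $f$ has finite lower order. The following theorem removes the growth hypothesis, ignores multiplicities and gives a linear bound.

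\begin{thm}\label{two}
There is an absolute constant $C$ such that every function $f$ meromorphic in the plane with $f''\not\equiv0$ satisfies
$$
T(r,f'/f)\leq C\left(\Nb(r,1/f)+\Nb(r,1/f'')+\log r\right)\quad\hbox{n.e.}
$$
In particular, if $\Nb(r,1/f)+\Nb(r,1/f'')=S(r,f'/f)$, then $f(z)=e^{az+b}$ or $f(z)=(az+b)^{-n}$, with $a,b\in\C$ and $n\in\N$.
\end{thm}

Two questions are not settled here. One is whether Theorem \ref{main} holds for $k=2$ with arbitrary coefficients. The other is whether a non-constant $b$ in Theorem \ref{iff} must have the form $Q(\Theta)$, as it does in Theorem \ref{old}; see the end of Section \ref{conv}.

The auxiliary operator of Section \ref{frank} is Frank's. The identities it satisfies, including Lemma \ref{third}, and the monotonicity argument of Section \ref{special} come from \cite{FH,La}. The main new step is Section \ref{step}, where a differential Galois group replaces the asymptotic theory; Lemma \ref{weights} is an algebraic counterpart of the comparison of exponential parts in \cite{Bru,La}. Theorem \ref{two} is deduced from a normality theorem of Bergweiler and Langley \cite{BL}. The idea of splitting a punctured plane into long annuli and a part of bounded geometry is borrowed from Yamanoi's work on the Gol'dberg conjecture \cite{Yam}.

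\section{Examples}

In these examples $h$ is a transcendental entire function and $m\in\N$. In each of them $f$ is zero-free and $f'/f$ has infinite order, which is impossible in Theorem \ref{old}.

\subsection{Example I}
Let $H'=e^h$ and $L=(H')^k(d/dH)^k$. The coefficients of $L$ are polynomials in the derivatives of $h$, and
$$L[e^H]=(H')^ke^H,\quad L[H^{-m}]=(-m)_k(H')^kH^{-m-k}$$
have no zeros. Thus $f=e^H$ illustrates (i), and $f=H^{-m}$ illustrates (ii). In the second case $h'\in\Lambda_0$ whenever $0$ is not a Valiron deficient value of $H$, and so for almost every choice of the primitive $H$. For polynomial $h$ these examples are in \cite{FH}.

\subsection{Example II}
Let the polynomial $Q$ take negative integer values on $2\pi i\Z$, for instance $Q(\zeta)=\zeta^2/4\pi^2-1$. Then
$$\frac{f'}f=\frac{Q(h)h'}{1-e^{-h}}$$
defines a zero-free meromorphic function, and $h\in\Lambda_0$ by the second fundamental theorem. This is (iii) with $\Theta=h$, $b=Q(h)$ and $\alpha=bh'/2$. Theorem \ref{iff} supplies an operator for each $k\geq3$ and each $p$. Taking $h(z)=z$ instead gives \cite[Example II]{La}.

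\subsection{Example III}
Let $h$ have a simple zero, and put $f=(\sinh\sqrt h/\sqrt h)^{-m}$. Again $h\in\Lambda_0$, and (iii) holds with $\Theta=2\sqrt h$, $b=-m$ and $\alpha=mh'/2h$. Here $\Theta'$ is two-valued, and Theorem \ref{iff} supplies an operator for each even $k$.

\section{Preliminaries}

A discrete subset of $\Omega$ will be called \textit{sparse} if its integrated counting function is $O(\psi(r))$ n.e. The set $\Lambda$ is a field, closed under differentiation, and the zeros and poles of a non-zero element form a sparse set. A meromorphic function on $\Omega$ which is algebraic over $\Lambda$ belongs to $\Lambda$, because its characteristic is bounded by the sum of those of the coefficients of a monic equation for it, up to $O(\log r)$. Other functions algebraic over $\Lambda$ will be regarded as meromorphic functions on a small disc. These algebraic remarks and the next two lemmas apply equally to $\Lambda_0$.

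\begin{lem}\label{roots}
Let $w\notin\Lambda$ be meromorphic on $\Omega$, with $w'=\rho(w)$, where $\rho$ is a polynomial over $\Lambda$ of degree at most $2$. Let $\Pi$ be a non-zero polynomial over $\Lambda$ with $(\Pi(w))'/\Pi(w)\in\Lambda[w]$. Then every root $\beta$ of $\Pi$ satisfies $\beta'=\rho(\beta)$. Moreover, $\Pi$ has at most two distinct roots, and at most one if $\deg\rho\leq1$.
\end{lem}
\textit{Proof.} Write $\Pi(w)=\pi_0\prod(w-\beta_i)^{n_i}$, so that
$$\frac{(\Pi(w))'}{\Pi(w)}=\frac{\pi_0'}{\pi_0}+\sum n_i\,\frac{\rho(w)-\beta_i'}{w-\beta_i}.$$
Since $w$ is transcendental over $\Lambda$, this can be a polynomial in $w$ only if $\beta_i'=\rho(\beta_i)$ for each $i$. Given three distinct roots, their cross-ratio with $w$ is constant, since all four solve the same Riccati equation. If $\deg\rho\leq1$ and $\beta_1\neq\beta_2$, then $(w-\beta_1)/(\beta_2-\beta_1)$ is constant. Either conclusion makes $w$ algebraic over $\Lambda$, a contradiction.\qed

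\begin{lem}\label{poly}
Let $f'/f=\alpha+bw$ and $w'=-\varepsilon w^2+\nu_1w+\nu_0$, where $\alpha,b,\nu_1,\nu_0\in\Lambda$ and $\varepsilon\in\{0,1\}$. Then $f^{(j)}/f$ is a polynomial in $w$ over $\Lambda$ of degree at most $j$. The coefficient of $w^j$ is $b^j$ if $\varepsilon=0$, and $(b)_j$ if $\varepsilon=1$.
\end{lem}
\textit{Proof.} Use induction and $f^{(j+1)}/f=(f^{(j)}/f)'+(f'/f)(f^{(j)}/f)$.\qed

\section{First steps towards Theorem \ref{main}: Frank's operator}\label{frank}

Assume the hypotheses of Theorem \ref{main}, and that $f'/f\notin\Lambda$. The zeros of $f$ and $F$ and the poles of the $a_j$ form a sparse set $B$. Replacing $f$ by $f/Y$ and $L$ by $Y^{-1}LY$, where $Y'/Y=-a_{k-1}/k$, leaves $F/f$ unchanged and adds an element of $\Lambda$ to $f'/f$. It may therefore be assumed that $a_{k-1}=0$, with $\psi$, $\Lambda$ and $B$ as originally defined. The new $f$ may be multiple-valued, but
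$$u=\frac{f'}f,\quad P=\frac Ff$$
are meromorphic on $\Omega$. Off $B$ the $a_j$ are analytic, $P$ has no zeros, and $u$ and $P$ have the same poles. Each such pole $z_0$ has a \textit{multiplicity} $m\in\N$, with
\begin{equation}\label{pole}
u\sim\frac{-m}{z-z_0},\quad P\sim\frac{(-m)_k}{(z-z_0)^k}\quad\hbox{as $z\to z_0$.}
\end{equation}
Following Frank, define $g$ and $h$ locally, and $v$ on $\Omega$, by
\begin{equation}\label{ghv}
g^k=\frac1P,\quad h=-ug,\quad v=\frac{g'}g=-\frac{P'}{kP}.
\end{equation}
The poles of $v$ off $B$ are those of $u$, and are simple with residue $1$. The poles of $u$ and $v$ in $B$, counted with multiplicity, have counting function $O(\psi(r))$. Put
$$
\omega=2+\sum_{j=0}^k\left(\left|\frac{u^{(j)}}u\right|+|v^{(j)}|+\sum_i|a_i^{(j)}|\right).
$$
Since $T(r,P)=O(T(r,u)+\psi(r))$ n.e., the lemma of the logarithmic derivative gives $m(r,\omega)=O(\psi(r))$ n.e. In particular,
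\begin{equation}\label{vsmall}
\hbox{if the poles of $u$ form a sparse set, then $v\in\Lambda$.}
\end{equation}

Division of operators gives $L=\widetilde L(D-u)+P$, with $\widetilde L$ monic of order $k-1$. Define
\begin{equation}\label{M}
M=g\left((D-u+kv)\widetilde L+P\right)g^{-1}=\sum_{j=0}^kA_jD^j,\quad A_k=1.
\end{equation}
The $A_j$ are polynomials in $u$, $v$, the $a_i$ and their derivatives of order at most $k$. Because $(D-u+kv)P=P(D-u)$ as operators,
$$M(gD+h)=(gD+h+kg')L,$$
and the coefficients of $D^k$ show that $A_{k-1}=0$.

Fix a disc $U$, to be shrunk when convenient, on which $u$, $g$, the $a_j$ and the $A_j$ are analytic. Let $V$ and $W$ be the solution spaces of $L[y]=0$ and $M[y]=0$ on $U$. Denote by $\E$ the complex vector space of operators $E=GD+\Phi$, with coefficients meromorphic on $U$, which map $V$ into $W$. Then $E_0=gD+h$ belongs to $\E$, and is an isomorphism from $V$ to $W$ because $P\not\equiv0$.

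If $E\in\E$ then $ME$ is divisible on the right by $L$, and the two leading coefficients give $ME=(GD+\Phi+kG')L$. With $a_{-1}=0$, the coefficients of $D^\mu$ for $0\leq\mu\leq k-1$ now yield
\begin{equation}\label{coef}
\sum_{j=0}^kA_j\left[\binom j{\mu-1}G^{(j-\mu+1)}+\binom j\mu\Phi^{(j-\mu)}\right]
=(a_\mu'+a_{\mu-1})G+a_\mu(\Phi+kG').
\end{equation}

\begin{lem}
The $A_j$ belong to $\Lambda$.
\end{lem}
\textit{Proof.} At a pole of $u$ off $B$, each branch of $g$ and $h$ is analytic by (\ref{pole}). Hence so are the solutions $gy'+hy$ of $M[y]=0$. Their Wronskian is a non-zero constant, since $A_{k-1}=0$, and so the $A_j$ are analytic there. All poles of the $A_j$ therefore lie in $B$, and (\ref{M}) gives $N(r,A_j)=O(\psi(r))$ n.e.

Next, take $G=g$ and $\Phi=h$ in (\ref{coef}), and divide by $h$. Where $|u|\geq1$ the result is a linear system for $A_0,\ldots,A_{k-1}$ whose coefficients and right sides are bounded by a fixed power $\omega^c$. Its matrix is triangular with diagonal entries $1$, apart from a perturbation with entries at most $\omega^c/|u|$. If $|u|$ exceeds a sufficiently large fixed power of $\omega$, then the determinant has modulus at least $1/2$, and Cramer's rule bounds the $A_j$ by a fixed power of $\omega$. Otherwise (\ref{M}) gives such a bound directly. Thus $m(r,A_j)=O(\psi(r))$ n.e.\qed

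For $E=GD+\Phi\in\E$, the case $\mu=k-1$ of (\ref{coef}) reads
\begin{equation}\label{eta}
k\eta'+\delta G=0,\quad\hbox{where}\quad\eta=\Phi+\frac{k-1}2G',\quad\delta=A_{k-2}-a_{k-2}.
\end{equation}
Write $\eta_0$ for the function $\eta$ belonging to $E_0$. Then
\begin{equation}\label{e}
\eta_0=\phi g,\quad \phi=\frac{k-1}2v-u,\quad \phi'+v\phi=-\frac\delta k.
\end{equation}
The next two sections establish the following proposition, from which Theorem \ref{main} is deduced in Section \ref{finish}.

\begin{prop}\label{dep}
The functions $1$, $u$, $v$ are linearly dependent over $\Lambda$.
\end{prop}

\section{A special case}\label{special}

Suppose that $\delta\equiv0$. By (\ref{vsmall}) it may be assumed that $u$ has poles off $B$. Now $\eta_0$ is constant by (\ref{eta}), and so $(-\phi)^k=cP$ on $\Omega$ for some $c\in\C$. At a pole of multiplicity $m$ off $B$, (\ref{pole}) gives
$$
\frac1c=\frac{m(m+1)\ldots(m+k-1)}{(m+(k-1)/2)^k}
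=\prod_{0\leq j<(k-1)/2}\left(1-\frac{(k-1-2j)^2}{(2m+k-1)^2}\right).
$$
The product is less than $1$ and strictly increasing in $m$. Hence $c>1$, and all poles off $B$ have the same multiplicity $m$, so that $u+mv$ has poles only in $B$.

Where $|u|\geq1$, both $P/u^k$ and $(-\phi/u)^k$ differ from $1$ by at most a fixed power of $\omega$ divided by $|u|$. Since $c\neq1$, it follows that $|u|$ is bounded by a fixed power of $\omega$. Therefore $m(r,u)=O(\psi(r))$ n.e., and $u+mv\in\Lambda$. This proves Proposition \ref{dep} when $\delta\equiv0$.\qed

\section{The main step: the Galois group}\label{step}

Suppose now that $\delta\not\equiv0$, and that Proposition \ref{dep} is false. By (\ref{eta}) the map $E\mapsto\eta$ is injective, and by (\ref{e}) the functions $\eta_0$, $\eta_0'$, $\eta_0''$ are linearly independent over $\Lambda$.

\begin{lem}\label{third}
There is a monic third order operator $N$, with coefficients in $\Lambda$, such that $N[\eta]=0$ for all $E\in\E$.
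\end{lem}
\textit{Proof.} Put $\kappa=k(k^2-1)/12$. Eliminating $\Phi$ from the case $\mu=k-2$ of (\ref{coef}) by means of (\ref{eta}) gives
$$\kappa G'''+(A_{k-2}+a_{k-2})G'=\delta\eta+c_0G,\quad c_0\in\Lambda.$$
Write $\approx$ for equality modulo linear combinations of $\eta$, $G$, $G'$ whose coefficients lie in $\Lambda$ and are independent of $E$. Differentiation leads to
$$\kappa G^{(4)}+(A_{k-2}+a_{k-2})G''\approx0.$$
Moreover, $\Phi'\approx-\frac{k-1}2G''$ and $\Phi'''\approx-\frac\delta kG''-\frac{k-1}2G^{(4)}$. Hence the case $\mu=k-3$ of (\ref{coef}), divided by $-(k-2)/2$, becomes
$$\kappa G^{(4)}+\left(\frac{k-1}3\delta+2A_{k-2}\right)G''\approx0.$$
Subtraction shows that $(k+2)\delta G''\approx0$, and it remains only to substitute $G=-k\eta'/\delta$.\qed

Shrink $U$ so that $\delta$, $1/\delta$ and the coefficients of $N$ are analytic there. Then $G$ and $\Phi$ are analytic on $U$ for every $E\in\E$.

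The field $\widetilde\Lambda$ generated over $\Lambda$ by $V$, $W$ and their derivatives is a Picard--Vessiot extension with constant field $\C$. Let $\G$ be its group of automorphisms which fix $\Lambda$ and commute with $D$. The facts needed are these \cite[Chapter 1]{PS}: $\G$ is an algebraic subgroup of $GL(V)\times GL(W)$; its fixed field is $\Lambda$; and elements fixed by its identity component are algebraic over $\Lambda$. Since the Wronskians of bases of $V$ and $W$ are constant, $\G$ acts on both spaces with determinant $1$. By Cramer's rule the coefficients of each $E\in\E$ lie in $\widetilde\Lambda$, and $\sigma\in\G$ acts on $\E$ by
$$E\mapsto\sigma E\sigma^{-1}=\sigma(G)D+\sigma(\Phi).$$

The span of the $\G$-orbit of $\eta_0$ is the solution space of a monic equation whose coefficients, being quotients of Wronskian determinants, are fixed by $\G$ and so lie in $\Lambda$. Its order is at least $3$, by the independence of $\eta_0$, $\eta_0'$, $\eta_0''$. Thus $E\mapsto\eta$ identifies $\E$ with the solution space of $N[y]=0$. In particular, for each $z\in U$ the numbers $G(z)$, $G'(z)$, $\Phi(z)$ are linear coordinates on $\E$.

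If the identity component of $\G$ acted trivially on $\E$, then $u=-h/g$ would be algebraic over $\Lambda$, and so in $\Lambda$. Hence some element $X$ of the Lie algebra of $\G$ acts non-trivially on $\E$. Denote its actions on $V$, $W$ and $\E$ by $X_V$, $X_W$ and $E\mapsto\widehat E=X_WE-EX_V$.

\begin{lem}\label{field}
After multiplication by a constant, $X$ acts on $\E$ by $\eta\mapsto\xi\eta'$, where $\xi^2\delta=-k$.
\end{lem}
\textit{Proof.} Let $\Gamma$ be the set of points $[\ell]$ in the projective space of $W^*$ such that $\ell\circ E=0$ for some non-zero $E\in\E$. This is an algebraic set, invariant under $\G$. A non-zero $E$ has order at most $1$, and so its kernel in $V$ has dimension at most $1$; thus it accounts for at most one point $[\ell]$. Since $E_0$ is invertible, the singular $E$ form a curve in the projective plane of $\E$. Hence $\dim\Gamma\leq1$.

For each $z\in U$ some non-zero $E$ has $G(z)=\Phi(z)=0$. The evaluation functional $\ell_z:w\mapsto w(z)$ therefore lies on $\Gamma$. The map $z\mapsto[\ell_z]$ is an immersion, and after shrinking $U$ it parametrises an open subset of the smooth part of $\Gamma$. The flow of $X$ preserves $\Gamma$, and so $\ell_z\circ X_W$ is a linear combination of $\ell_z$ and $d\ell_z/dz$. In other words, $X_W=\xi D+\chi$ on $W$, with $\xi$ and $\chi$ analytic on $U$. Applying this operator to one column at a time of the constant Wronskian of a basis, and adding, shows that its trace is $k\chi+\binom k2\xi'$. The trace vanishes, and so
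$$X_W=\Xi=\xi D-\frac{k-1}2\xi'\quad\hbox{on $W$.}$$

Choose $E_i=G_iD+\Phi_i\in\E$, for $i=1,2$, with $G_2\Phi_1-G_1\Phi_2\not\equiv0$. For $y\in V$,
$$
(G_2\Phi_1-G_1\Phi_2)X_Vy=G_2(\Xi E_1-\widehat E_1)y-G_1(\Xi E_2-\widehat E_2)y,
$$
in which the terms in $y''$ cancel. Thus $X_V=\xi_1D+\chi_1$ on $V$. For every $E\in\E$ the operator $\Xi E-E(\xi_1D+\chi_1)-\widehat E$ annihilates $V$ and has order at most $2<k$, and so is zero. Its leading coefficient gives $\xi_1=\xi$, and the trace gives $X_V=\Xi$. Therefore $\widehat E=\Xi E-E\Xi$ as differential operators, and direct calculation shows that
$$\widehat G=\xi G'-\xi'G,\quad\widehat\eta=\xi\eta'.$$
Here $\xi\not\equiv0$, since $X$ acts non-trivially. Finally, (\ref{eta}) applied to $E$ and $\widehat E$ gives $(2\xi'\delta+\xi\delta')G=0$, so that $\xi^2\delta$ is a non-zero constant.\qed

Fix $z_0\in U$ and put $x=\int_{z_0}^zdz/\xi$. A dot will denote $d/dx=\xi D$, so that $G=\xi\dot\eta$ by (\ref{eta}). The solution space of $N[y]=0$ is invariant under $d/dx$. If $s_1,s_2,s_3$ are the eigenvalues, then
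$$N=\xi^{-3}(\xi D-s_1)(\xi D-s_2)(\xi D-s_3).$$
No $s_i$ is zero. Otherwise $\eta=1$ would be a solution, corresponding to $E=1$, and this would give $L=M$ and $\delta\equiv0$. Since $N[1]=-s_1s_2s_3\xi^{-3}$ and $\xi^2$ both lie in $\Lambda$, so does $\xi$.

\begin{lem}\label{weights}
The $s_i$ may be labelled so that $s_i=\lambda l_i$, where $\lambda\neq0$ and $l_1<0<l_2<l_3$, while $l_2-l_1$ and $l_3-l_1$ are coprime integers. Moreover, $|s_1s_3|\geq2$.
\end{lem}
\textit{Proof.} Take bases of $V$ and $W$ of the form $(z-z_0)^j+\ldots$, for $0\leq j\leq k-1$, and let $J$ be the determinant of $E:V\to W$. Then $J$ is a form of degree $k$ on $\E$, invariant under $\G$ and so under the flow of $d/dx$. If $G(z_0)=0$, the matrix of $E$ is triangular and
\begin{equation}\label{J}
J=\prod_{j=0}^{k-1}\left(\Phi(z_0)+jG'(z_0)\right)=\prod_{j=0}^{k-1}\left(\eta(z_0)+\epsilon_jG'(z_0)\right),\quad\epsilon_j=j-\frac{k-1}2.
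\end{equation}
No two of these factors are proportional, and so $J$ has no repeated factor.

The stabiliser of $J$ is an algebraic group. Hence $J$ is invariant under the flows of both the semisimple and the nilpotent parts of $d/dx$. This excludes $s_1=s_2=s_3$, since $ks_1\neq0$. If $s_1=s_2\neq s_3$, write $\eta=(c_1+c_2x)e^{s_1x}+c_3e^{s_3x}$. The nilpotent part shows that $J$ does not involve $c_1$, and the semisimple part then makes $J$ a single monomial in $c_2$ and $c_3$. As $k\geq3$, this has a repeated factor. The $s_i$ are therefore distinct. Writing $\eta=\sum c_ie^{s_ix}$, every monomial $c_1^{n_1}c_2^{n_2}c_3^{n_3}$ of $J$ satisfies
\begin{equation}\label{wt}
n_1s_1+n_2s_2+n_3s_3=0,\quad n_1+n_2+n_3=k.
\end{equation}

Let $\{i,i',i''\}=\{1,2,3\}$. Applying (\ref{J}) to $\eta=s_{i'}e^{s_ix}-s_ie^{s_{i'}x}$ gives $J=(s_{i'}-s_i)^k\prod_j(1-\epsilon_js_is_{i'})$. Consequently,
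\begin{equation}\label{divides}
\hbox{if $c_{i''}$ divides $J$, then $\epsilon_js_is_{i'}=1$ for some $j$.}
\end{equation}
If $J$ were a single monomial, it would be a multiple of $c_1c_2c_3$, with $k=3$. Then (\ref{divides}) would make every product $s_is_{i'}$, and so every quotient $s_i/s_{i'}$, equal to $\pm1$. This is impossible for three distinct numbers. Thus $J$ has at least two monomials, and (\ref{wt}) shows that $(s_1,s_2,s_3)$ is proportional to an integer vector whose entries are not all of one sign. This proves the first assertion.

By (\ref{wt}), every monomial of $J$ contains $c_1$. Hence $|s_2s_3|\geq2/(k-1)$ by (\ref{divides}). Since $c_1^2$ does not divide $J$, some monomial has $n_1=1$, and so $|l_1|=n_2l_2+n_3l_3\geq(k-1)l_2$. Therefore $|s_1s_3|\geq(k-1)|s_2s_3|\geq2$.\qed

Now write $\eta_0=\sum c_ie^{s_ix}$. No $c_i$ vanishes, since $\xi\in\Lambda$ and $\eta_0$ satisfies no second order equation over $\Lambda$. Each term $c_ie^{s_ix}$ is obtained by applying a quadratic polynomial in $\xi D$ to $\eta_0$, and so lies in $g(\Lambda+\Lambda u+\Lambda v)$. Quotients of these terms are thus meromorphic on $\Omega$. By the coprimality in Lemma \ref{weights}, so is $t=e^{\lambda x}$, and $t'/t=\lambda/\xi\in\Lambda$. Next, (\ref{e}) and $g=\xi\dot\eta_0$ give
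\begin{equation}\label{uR}
u=\frac{k-1}2\frac{\xi'}\xi+\frac{R(t)t'}{\lambda t},\quad
R(t)=\frac{\sum c_i\left(\frac{k-1}2s_i^2-1\right)t^{l_i-l_1}}{\sum c_is_it^{l_i-l_1}}.
\end{equation}
The residues of $R(t)/\lambda t$ at its poles in $\C\setminus\{0\}$ have sum
$$
\frac{R(\infty)-R(0)}\lambda=(l_3-l_1)\left(\frac{k-1}2+\frac1{s_1s_3}\right),
$$
which has positive real part by Lemma \ref{weights}. So one of these poles, $t_0$ say, has a residue with positive real part.

At a $t_0$-point of $t$ where $\xi\neq0,\infty$, the function $u$ has the same residue, and (\ref{pole}) places this point in $B$. The $t_0$-points of $t$ therefore form a sparse set. So do the zeros and poles of $t$, which are poles of $t'/t$. The second fundamental theorem now gives $t\in\Lambda$, and hence $u\in\Lambda$ by (\ref{uR}). This contradiction proves Proposition \ref{dep}.\qed

\section{Completion of the proof of Theorem \ref{main}}\label{finish}

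Suppose first that $v\in\Lambda$. Then (\ref{e}) gives $u'=-vu+\nu_0$ with $\nu_0\in\Lambda$. By Lemma \ref{poly}, $P$ is a monic polynomial of degree $k$ in $u$, and $P'/P=-kv\in\Lambda$. Lemma \ref{roots} shows that $P=(u-\alpha)^k$, where $\alpha\in\Lambda$ and $\alpha'=-v\alpha+\nu_0$. Setting $H'=u-\alpha$ gives $H''/H'=-v$, which is (i).

Now suppose that $v\notin\Lambda$. Since $u\notin\Lambda$, Proposition \ref{dep} gives $u=bv+c$ with $b,c\in\Lambda$. By (\ref{vsmall}) there is a pole of $u$ off $B$ at which $b$ and $c$ are analytic, and at this point $b$ is a negative integer. Hence $(b)_k\not\equiv0$ and $b\not\equiv(k-1)/2$. Substitution into (\ref{e}) then yields
$$v'=-v^2+\nu_1v+\nu_0,\quad\nu_1,\nu_0\in\Lambda.$$
By Lemma \ref{poly}, $P$ is a polynomial of degree $k$ in $v$ with leading coefficient $(b)_k$. As $P'/P=-kv$, Lemma \ref{roots} shows that this polynomial has at most two distinct roots $v_i$, and that
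\begin{equation}\label{diff}
(v-v_i)'=(v-v_i)(\nu_1-v-v_i).
\end{equation}

If there is just one root, then $P=(b)_k(v-v_1)^k$ and $v_1\in\Lambda$. Define $H$ by $H'/H=v-v_1$. Then (\ref{diff}) gives $H''/H'=\nu_1-2v_1\in\Lambda$, and (ii) holds with $\alpha=c+bv_1$.

Otherwise $P=(b)_k(v-v_1)^p(v-v_2)^{k-p}$ with $1\leq p\leq k-1$. Here $v_1+v_2$, $v_1v_2$ and $pv_1+(k-p)v_2$ all lie in $\Lambda$. Define $\Theta$ by $e^\Theta=(v-v_1)/(v-v_2)$. Then $\Theta'=v_2-v_1$ by (\ref{diff}), so that $(\Theta')^2\in\Lambda$, and $\Theta'\in\Lambda$ if $k\neq2p$. Moreover,
$$v-v_1=\frac{\Theta'e^\Theta}{e^\Theta-1},\quad v-v_2=\frac{\Theta'}{e^\Theta-1},$$
and (iii) holds with $\alpha=c+b(v_1+v_2)/2$.\qed

\section{Proof of Theorem \ref{iff}}\label{conv}

If $L$ is as in (a), then $\psi(r)=S(r,f'/f)$. Thus $\Lambda\subseteq\Lambda_0$ and (\ref{bound}) fails, and Theorem \ref{main} gives (b) together with the formula for $F/f$.

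Conversely, assume (b) and write $f'/f=\alpha+bw$, where $w$ is $H'$ (with $b=1$), $H'/H$ or $\frac12\Theta'\coth(\Theta/2)$. Then $w$ is meromorphic on $\Omega$ and transcendental over $\Lambda_0$. It satisfies respectively
\begin{equation}\label{ric}
w'=\nu w,\quad w'=\nu w-w^2,\quad w'=\nu w-w^2+\tfrac14(\Theta')^2,
\end{equation}
where $\nu\in\Lambda_0$ is $H''/H'$ or $\Theta''/\Theta'$. The formula for $F/f$ reads $F/f=\Pi(w)$, where $\Pi(w)$ is
$$w^k,\quad(b)_kw^k,\quad(b)_k\left(w+\tfrac12\Theta'\right)^p\left(w-\tfrac12\Theta'\right)^{k-p}.$$
In each case $\Pi$ has coefficients in $\Lambda_0$. By Lemma \ref{poly}, $f^{(j)}/f$ has degree exactly $j$ in $w$ for $0\leq j\leq k$, and $f^{(k)}/f$ has the same leading coefficient as $\Pi$. The equation $L[f]/f=\Pi(w)$ is therefore a triangular system, with a unique solution $a_0,\ldots,a_{k-1}$ in $\Lambda_0$.

The roots of $\Pi$ solve the same equation (\ref{ric}) as $w$. By the uniqueness theorem for differential equations, $w$ cannot meet a root at a point where that root and the coefficients of (\ref{ric}) are analytic. Hence the zeros of $F/f$ lie among the zeros and poles of finitely many non-zero elements of $\Lambda_0$, and (a) follows. The same construction works with $k=2$ and $p=1$.\qed

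It remains to explain how Theorem \ref{old} fits in. Under its hypotheses $f'/f$ has finite order \cite[Lemma 5.3]{La}, and so $\Lambda$ is the field of functions rational at infinity. In case (i), and in case (ii) with $b$ constant, the uniqueness just proved gives $L[y]=y_1(H')^k(d/dH)^k(y/y_1)$, where $y_1'/y_1=\alpha$. The coefficient of $D^{k-1}$ then produces the first two formulas in (\ref{oldrep}).

In the remaining cases $f'/f=y_1'/y_1+b\Theta'/(1-e^{-\Theta})$ on a sector containing infinitely many poles; in case (ii) write $H=c(e^\Theta-1)$ there. The function $b$ takes integer values where $e^\Theta=1$, and the relation $b=Q(\Theta)$ follows from the lemma on integer-valued functions \cite[Lemma 3.1]{La}, as in \cite[Section 8]{La}. It is this last arithmetic step which is not claimed for general coefficients.

\section{A lemma concerning $f$ and $f''$ in an annulus}

The proof of Theorem \ref{two} is independent of the preceding sections. From now on $C$ denotes positive absolute constants, which may change from line to line.

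\begin{lem}[\cite{BL}]\label{normal}
Let $U$ be a plane domain. As $f$ ranges over the meromorphic functions on $U$ for which $f$ and $f''$ have no zeros, the functions $f'/f$ form a normal family.
\end{lem}

\begin{lem}\label{annulus}
There is an absolute constant $K\geq10$ with the following property. Let $0\leq\rho_1<\rho_2\leq\infty$, and let $f$ be meromorphic in $\rho_1<|z|<\rho_2$, with $f$ and $f''$ zero-free there. Then there are at most four positive numbers $\tau$ such that every $z$ with
\begin{equation}\label{act}
K\rho_1<|z|<\frac{\rho_2}K,\quad\frac14\leq\left|\frac{zf'(z)}{f(z)}\right|\leq\frac34
\end{equation}
satisfies $\tau/K\leq|z|\leq K\tau$ for one of them.
\end{lem}
\textit{Proof.} Put $q=zf'/f$. For $j=0,1$, let $I_j$ be the set of $s\in(\rho_1,\rho_2)$ such that $|q-j|\leq1/8$ on $|z|=s$. The mean of $q$ over such a circle is an integer by the argument principle, and so equals $j$. Since $f$ has no zeros, it has no poles between two such circles. The maximum principle now shows that $I_j$ is an interval, possibly empty. Take the $\tau$ to be the finite positive endpoints of $I_0$ and $I_1$. If $z$ satisfies (\ref{act}) then $|z|\notin I_0\cup I_1$, and so it suffices to show that $I_0\cup I_1$ meets $[|z|/K,K|z|]$.

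Suppose that no $K$ has this property. Rescaling gives functions $f_n$, with $f_n$ and $f_n''$ zero-free in $1/n\leq|z|\leq n$, such that $q_n=zf_n'/f_n$ has $1/4\leq|q_n(1)|\leq3/4$, while neither $|q_n|\leq1/8$ nor $|q_n-1|\leq1/8$ holds on any circle $|z|=s\in[1/n,n]$. By Lemma \ref{normal} it may be assumed that $q_n$ converges locally uniformly on $\C\setminus\{0\}$ to a meromorphic function $q$. This limit is not constant, because the circular means of the $q_n$ are integers.

Apply Lemma \ref{normal} and Marty's criterion to $f_n(sz)$ on $1/2<|z|<2$, for each $s>0$. This gives $|z|q^\#(z)\leq C$, where $q^\#$ is the spherical derivative. Hence $q(z)$ and $q(1/z)$ both have characteristic $O((\log r)^2)$ near infinity.

The Newton function $H_n=z-z/q_n$ has derivative $f_nf_n''/(f_n')^2$ and only simple poles, and is locally univalent. By Hurwitz' theorem $H=z-z/q$ is constant or locally univalent on $\C\setminus\{0\}$. In the second case its Schwarzian derivative $\{H,z\}$ is analytic there, and is rational at infinity by the lemma of the logarithmic derivative. If $\{H,z\}\sim cz^l$ as $z\to\infty$, with $c\neq0$ and $l\geq-1$, then $H$ has order $(l+2)/2>0$ \cite{Hil}, which is false. Thus $z^2\{H,z\}$ is bounded near infinity. It is likewise bounded near $0$, and so is constant. Being single-valued, $H$ is then a M\"obius function of $z^l$ for some $l\in\N$.

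In either case $q=z/(z-H)$ is rational. If $H(0)\neq0$ then $q(0)=0$, and if $H(\infty)\neq\infty$ then $q(\infty)=1$. Otherwise $H=cz^l$, with $l\geq2$ since $q$ is non-constant, and $q(0)=1$. So there is a circle $|z|=s$ on which $|q|<1/8$ or $|q-1|<1/8$. The same holds for $q_n$ when $n$ is large, a contradiction.\qed

\section{Proof of Theorem \ref{two}}

Put $u=f'/f$, and let $B$ now consist of the origin and the zeros of $f$ and $f''$. Let $B_s=B\cap\{|z|\leq s\}$, with cardinality $n(s)$, and write $\Delta(a,\rho)$ for the open disc of centre $a$ and radius $\rho$. Define
$$
d(z)={\rm dist}(z,B),\quad\Psi(z)=\max\left\{\log|u(z)|,\ \log\frac1{2d(z)}\right\}.
$$
Away from $B$ and the poles of $f$, the function $\Psi$ is subharmonic; let $\mu$ be its Riesz measure there. Near each excluded point $a$, the function $\Psi+\log|z-a|$ is continuous and subharmonic. Since $0\in B$, the inequality $\Psi\geq\log^+|u|-\log2r$ holds on $|z|=r\geq1$. With $\mu(t)=\mu(\{|z|\leq t\})$, Jensen's formula therefore gives
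\begin{equation}\label{jensen}
T(r,u)\leq\int_1^r\mu(t)\frac{dt}t+\log r+O(1).
\end{equation}

\begin{lem}\label{local}
There is an absolute constant $\varepsilon\in(0,1/10)$ such that $\mu(\Delta(z_0,\varepsilon d(z_0)))\leq3$ for every $z_0\notin B$.
\end{lem}
\textit{Proof.} Let $d_0=d(z_0)$. By Lemma \ref{normal} the functions $d_0u(z_0+d_0\zeta)$ belong to a fixed normal family on $|\zeta|<1$. For a suitable absolute $\varepsilon$, equicontinuity shows that either $d_0|u|>1$ or $d_0|u|<2$ throughout $\Delta(z_0,2\varepsilon d_0)$. On this disc $1/3<d_0/2d<1$. In the first case $\Psi=\log|u|$ there, and $\mu$ vanishes. In the second $\Psi+\log d_0$ is subharmonic, with values between $-\log3$ and $\log2$, and Jensen's formula bounds the mass by $\log6/\log2<3$.\qed

\begin{lem}\label{mass}
If $0<t<s$ then $\mu(t)\leq C\left(n(s)+s/(s-t)\right)$.
\end{lem}
\textit{Proof.} Put $K_1=3K$, with $K$ as in Lemma \ref{annulus}. Let $\Sigma$ be the set of $z\notin B$ with $|z|\leq t$ such that
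\begin{equation}\label{Sigma}
2K_1d(z)\geq s-|z|\quad\hbox{or}\quad2d(z)|u(z)|=1.
\end{equation}
Near any other point $z\notin B$ with $|z|\leq t$, the function $\Psi$ coincides with $\log|u|$ or with $-\log(2\,{\rm dist}(z,B_s))$. The latter is subharmonic off $B_s$, and its behaviour at $B_s$ and at infinity shows that its total Riesz mass there is $n(s)-1$. Hence $\mu(t)\leq n(s)+\mu(\Sigma)$.

Vitali's covering lemma gives $Z\subseteq\Sigma$ such that the discs $\Delta(z,\varepsilon d(z))$, $z\in Z$, cover $\Sigma$, while the discs $\Delta(z,\varepsilon d(z)/5)$ are disjoint. By Lemma \ref{local} it suffices to bound the cardinality of $Z$. A comparison of areas shows that, for $a\in\C$, $\rho>0$ and $A\geq1$,
\begin{equation}\label{pack}
\#\{z\in Z:\ |z-a|\leq A\rho,\ d(z)\geq\rho/A\}\leq CA^4.
\end{equation}
The points of $Z$ are divided into three classes.

\medskip\noindent{\bf Class 1.} Consider the $z\in Z$ satisfying the first condition in (\ref{Sigma}). The discs $\Delta(z,\varepsilon(s-|z|)/10K_1)$ are disjoint and lie in $|w|\leq(s+t)/2$. The area integral of $(s-|w|)^{-2}$ over each of them is at least $1/C$, while that over $|w|\leq(s+t)/2$ is at most $4\pi s/(s-t)$. So this class has at most $Cs/(s-t)$ members.

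\medskip
For each remaining $z\in Z$, write $d=d(z)$ and choose $a\in B$ with $|z-a|=d$. Then $2d|u(z)|=1$, and $B\cap\Delta(z,2K_1d)\subseteq B_s$.

\medskip\noindent{\bf Class 2.} Consider those $z$ for which some $a'\in B$ has $d/K_1\leq|a'-a|\leq K_1d$. Enumerate $B_s$ as $b_1,b_2,\ldots$, in such a way that each $b_i$ is as far as possible from $\{b_1,\ldots,b_{i-1}\}$. Call this distance $\tau_i$, with $\tau_1=\infty$. The $\tau_i$ are non-increasing, and for each $\rho>0$ every point of $B_s$ is within $\rho$ of some $b_i$ with $\tau_i>\rho$.

Take $\rho=d/3K_1$. Then $a$ and $a'$ are within $\rho$ of two distinct points of this kind, and the later of these, $b_i$, satisfies
$$\frac d{3K_1}<\tau_i\leq2K_1d,\quad|z-b_i|\leq2K_1d.$$
By (\ref{pack}) with $\rho=\tau_i$, each index $i$ arises from at most $C$ points $z$. This class has at most $Cn(s)$ members.

\medskip\noindent{\bf Class 3.} For all other $z$, the set $S=B\cap\Delta(a,d/K_1)\subseteq B_s$ satisfies
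$${\rm diam}\,S\leq2d/K_1<(K_1-1)d<{\rm dist}(S,B\setminus S).$$
Any two such sets $S$, $S'$ are disjoint or nested. Indeed, points $a_0\in S\cap S'$, $a_1\in S\setminus S'$ and $a_2\in S'\setminus S$ would give $|a_0-a_1|<|a_0-a_2|<|a_0-a_1|$. Hence at most $2n(s)$ different sets $S$ arise.

For each of them fix $a_S\in S$, and put $\rho_1={\rm diam}\,S$ and $\rho_2={\rm dist}(a_S,B\setminus S)$. Then $f$ and $f''$ have no zeros in $\rho_1<|w-a_S|<\rho_2$. Every $z$ giving rise to $S$ has $d\leq|z-a_S|\leq(1+1/K_1)d$, and so
$$K\rho_1<|z-a_S|<\frac{\rho_2}K,\quad\frac12\leq|(z-a_S)u(z)|\leq\frac34.$$
Lemma \ref{annulus}, with the origin moved to $a_S$, gives $|z-a_S|\leq K\tau$ and $d\geq\tau/2K$ for one of at most four numbers $\tau$ depending only on $S$. By (\ref{pack}) each $S$ arises from at most $C$ points $z$, and this class also has at most $Cn(s)$ members.\qed

To finish the proof, put $\mathcal N(r)=\int_1^rn(s)\,ds/s$, so that
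$$\log r\leq\mathcal N(r)\leq\Nb(r,1/f)+\Nb(r,1/f'')+\log r.$$
For $1\leq t\leq r<R$, apply Lemma \ref{mass} with $s=\sqrt{tR}$. Then $s/(s-t)\leq1+2/\log(R/t)$, and (\ref{jensen}) becomes
$$
T(r,u)\leq C\left(\mathcal N(R)+\log\frac{\log R}{\log(R/r)}\right)+O(1).
$$
Choose $R=r+1/\mathcal N(r)$. Borel's lemma \cite[Lemma 2.4]{Hay2} gives $\mathcal N(R)\leq2\mathcal N(r)$ n.e., and the logarithmic term is at most $C\mathcal N(r)$ for large $r$. Thus $T(r,u)\leq C\mathcal N(r)$ n.e., as required.

If $\Nb(r,1/f)+\Nb(r,1/f'')=S(r,u)$, this estimate shows that $u$ is rational. The two counting functions are then $o(\log r)$ n.e., so that $f$ and $f''$ have no zeros, and the last assertion follows from \cite{La93}.\qed

\end{document}
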